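\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathpazo,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{observation}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{Identity Tests from Gaussian Moments:\\
Sums of Powers with Few Variables or Few Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

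\begin{abstract}
We give a deterministic polynomial-time white-box identity test for sums
$\sum_j c_jQ_j^{e_j}$ of powers of constant-degree polynomials over $\Q$ in two
cases. In the first, each $Q_j$ depends on logarithmically many linear forms.
In the second, each variable shares monomials with only constantly many other
variables within each $Q_j$. The number of summands, the total number of
variables and the exponents may all be polynomially large. The best previous
bounds we know of for these cases are quasipolynomial.

The first test also handles products of logarithmically many powers. In
particular, depth-$3$ circuits with $r$ distinct linear factors in each product
gate can be tested in time $2^{O(r)}$ times a polynomial in the size and the
degree, whatever the top fan-in.

Both tests compute a norm of the input exactly. The main step is a recurrence
for Gaussian moments that never degenerates, obtained by deforming the Gaussian
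weight. We do not settle the problem for unrestricted constant-degree $Q_j$.
\end{abstract}

\section{Introduction}

Polynomial identity testing (PIT) is the problem of deciding whether a given
algebraic circuit computes zero. Evaluation at a random point solves it
efficiently, while an efficient deterministic solution would imply circuit
lower bounds~\cite{KI04}. Most work therefore concerns restricted circuits. A
test is \emph{white-box} if it may inspect the circuit, and \emph{black-box} if
it only evaluates the circuit on a fixed \emph{hitting set}.

For shallow circuits of unbounded top fan-in, polynomial-time tests usually
rest on a small linear space attached to each summand, such as the span of its
partial derivatives. This paper concerns some simple summands for which that
space is superpolynomially large.

\paragraph{Sums of powers of low-degree polynomials:}
Consider
\begin{equation}\label{eq:powers}
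f=c_1Q_1^{e_1}+\cdots+c_sQ_s^{e_s},\qquad
Q_j\in\Q[x_1,\ldots,x_n],\quad \deg Q_j\le\delta,\quad e_j\le d.
\end{equation}
Saxena~\cite{Sax08} gave a polynomial-time test when each $Q_j$ is linear or,
more generally, a sum of univariate polynomials. For arbitrary $Q_j$ of
constant degree, Kayal~\cite{Kay12} proved exponential lower bounds, and
Forbes~\cite{For15} obtained hitting sets of size $(nd)^{O(\delta\log s)}$.
Recently Kaplan, Shpilka and Tal~\cite{KST26} gave polynomial-size hitting sets
when the summands have a common exponent $d\ge(s-1)^2-1$. In that range, powers
of pairwise non-proportional polynomials are linearly independent. For smaller
exponents there are nontrivial identities, and a polynomial-time test is an
open problem.

The \emph{interaction graph} of $Q$ has the variables as vertices, and two of
them are adjacent if they occur together in a monomial of $Q$. The
\emph{interaction degree} of $Q$ is the maximum degree of this graph. Sums of
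univariates are the polynomials of interaction degree zero. Our first theorem
covers every constant interaction degree. Here and below, $L$ is the bit length
of the input.

\begin{theorem}\label{thm:interaction}
Let $f$ be given as in \eqref{eq:powers}, with every $Q_j$ of interaction
degree at most $\Delta$. Whether $f=0$ can be decided deterministically in time
\[
(2s)^{O(\delta\log(\delta+\Delta+1))}\cdot\poly(L,d).
\]
This is $\poly(L,d)$ for constant $\delta$ and $\Delta$.
\end{theorem}

The graphs of different summands are unrelated, and each may be an expander. A
variable may occur in all $s$ summands, so the tests for formulas with
boundedly many occurrences of each variable~\cite{ASSS16} do not apply.

\paragraph{Products of powers in few variables:}
Forbes, Ghosh and Saxena~\cite{FGS18} studied circuits in logarithmically many
variables, and gave a polynomial-time black-box test when the space of partial
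derivatives has polynomial dimension. This does not cover \eqref{eq:powers}.
For $m=\log d$, each of $(x_1^2+\cdots+x_m^2)^d$ and $x_1^d\cdots x_m^d$ has
$d^{\Omega(\log d)}$ independent partial derivatives. Kumar and
Saraf~\cite{KS17} treat more general summands of low algebraic rank, with
quasipolynomial bounds. Our second theorem gives polynomial time in the
log-variate case, and allows each summand its own variables.

\begin{theorem}\label{thm:few}
Let
\begin{equation}\label{eq:products}
f=\sum_{j=1}^s c_j\,Q_{j1}^{e_{j1}}\cdots Q_{jr}^{e_{jr}}
\in\Q[x_1,\ldots,x_n],\qquad e_{j1}+\cdots+e_{jr}\le d .
\end{equation}
Suppose that for each $j$ the factors $Q_{j1},\ldots,Q_{jr}$ are given as
polynomials of degree at most $\delta$ in $m$ linear forms, which may depend
on $j$. Whether $f=0$ can be decided deterministically in time
$(\delta+2)^{O(m+r)}\cdot\poly(L,d)$.
\end{theorem}

\begin{corollary}\label{cor:depth3}
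Depth-$3$ circuits over $\Q$ of formal degree $d$, with at most $r$ distinct
affine factors in each product gate, have a deterministic identity test running
in time $2^{O(r)}\cdot\poly(L,d)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:few} with $\delta=1$ and $m=r$, using the linear parts
of the factors as the linear forms.
\end{proof}

Saxena's test for these circuits~\cite{Sax08} takes time polynomial in the size
and in $\max_j\prod_i(1+e_{ji})$, which can be about $(1+d/r)^r$. See
also~\cite{SSS13}. For unrestricted multiplicities that bound is polynomial
only when $r$ is constant, whereas Corollary~\ref{cor:depth3} allows
$r=O(\log L)$.

The exponents can also be exponentially large. Recall that an integer
polynomial is \emph{primitive} if its coefficients have no common factor.

\begin{theorem}\label{thm:binary}
Fix $\delta$. In the setting of Theorem~\ref{thm:few}, suppose that every
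$Q_{ji}$ is a primitive polynomial in $\Z[x_1,\ldots,x_n]$ and that the
exponents are written in binary. Whether $f=0$ can be decided deterministically
in time $2^{O(m+r)}\cdot\poly(L)$.
\end{theorem}

Primitivity prevents the powers from hiding scalar coefficients of exponential
length.

\paragraph{What remains open:}
We fall short of a polynomial-time test for all of \eqref{eq:powers}. For
unrestricted $Q_j$ of constant degree, Theorem~\ref{thm:interaction} gives only
$n^{O(\log s)}\poly(L,d)$. Our tests are white-box, and they use positivity, so
they do not apply in positive characteristic.

\subsection{Proof overview}

Write $f=T_1+\cdots+T_s$. For any positive definite inner product, $f=0$
exactly when $\sum_{j,j'}\ip{T_j}{T_{j'}}=0$. This reduces the problem to
computing the inner product of two summands. We use the apolar inner product,
which is a Gaussian expectation. After introducing two variables for each
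factor, the quantities to compute have the form
\[
\E[z^\alpha\Phi^k],
\]
where $\Phi$ has constant degree and there are $N=O(m+r)$ variables. Expanding
$\Phi^k$ would cost $k^{O(N)}$. We want $2^{O(N)}\poly(k,|\alpha|)$.

Integration by parts gives linear relations among these moments. A recurrence
needs a relation that can be solved for its highest term, and a degenerate
$\Phi$ may not provide one. We therefore insert the weight
\[
\exp\bigl(t\Phi+\varepsilon(z_1^q+\cdots+z_N^q)\bigr),\qquad q>\deg\Phi,
\]
and regard each moment as a formal power series in $t$ and $\varepsilon$. Now
the highest term of the $i$-th relation is $q\varepsilon z_i^q$, for every
$\Phi$. Every monomial of degree above $N(q-1)$ is divisible by some $z_i^q$,
so a table of $q^{O(N)}$ moments determines all higher ones.

At $t=0$ the table has a product formula. From there we raise the order in $t$
one step at a time, and then move the table to $z^\alpha$ one variable at a
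time. Each step divides by $\varepsilon$ at most $q$ times. Starting with
polynomially many orders in $\varepsilon$, we still know the coefficient of
$\varepsilon^0$ at the end, and this is the undeformed moment. That proves
Theorem~\ref{thm:few}.

For Theorem~\ref{thm:interaction}, a nonzero $f$ has a monomial in
$\mu=O(\delta\log s)$ variables, so it suffices to compute the part of the norm
carried by such monomials. There are $n^{O(\mu)}$ sets of variables to consider.
After taking a logarithm of the generating function for a pair of summands,
only sets that are connected in the union of their two interaction graphs
contribute. There are polynomially many of these, and each is a log-variate
instance.

\subsection{Origins of the techniques}

Testing an identity through a sum of squares of coefficients appears in Arvind,
Joglekar and Srinivasan~\cite{AJS09}, and recently in~\cite{CGGM26,She26}.
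Brand and Pratt~\cite{BP20} study algorithms for the apolar inner product. Its
reduction to few variables underlies Barvinok's algorithm for permanents of
bounded rank~\cite{Bar96}.

Our recurrence is a form of Griffiths--Dwork reduction, and deforming towards a
diagonal polynomial is an idea of Dwork. Lauder~\cite{Lau04} used such a
deformation for point counting, and Bostan, Lairez and Salvy~\cite{BLS13} used
it to compute differential equations for periods. Both obtain running times
singly exponential in the number of variables. A differential equation alone
would leave us with the problem of finding its initial conditions, which we
avoid by keeping the deformation until the last step. For products of powers
of linear forms in general position, the corresponding recurrences are
contiguity relations of hypergeometric integrals. Goto and
Matsumoto~\cite{GM16} use them to evaluate normalizing constants of contingency
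tables.

The support bound in Lemma~\ref{lem:support} is due to Forbes~\cite{For15},
building on Kayal~\cite{Kay12}. Computing the first logarithmically many
coefficients of a partition function from connected sets is the method of Patel
and Regts~\cite{PR17}. The Wronskian argument in Section~\ref{sec:binary} is
that of Voloch~\cite{Vol85} and Brownawell and Masser~\cite{BM86}. Related gap
arguments were used for identity testing in~\cite{CGKPS13,KPT15,KST26}.

\subsection*{Notation}

\begin{itemize}\itemsep0pt
\item For $\alpha\in\N^n$ we write $|\alpha|=\sum_i\alpha_i$,
$\alpha!=\prod_i\alpha_i!$ and $\supp\alpha=\{i:\alpha_i>0\}$. The indicator
vector of a set $I$ is $\mathbf 1_I$, and $\mathbf 1_i=\mathbf 1_{\{i\}}$.
\item $F_\alpha$ is the coefficient of $x^\alpha$ in $F$. The polynomial $F|_S$
is obtained by setting the variables outside $S$ to zero.
\item Linear forms are homogeneous. Other polynomials need not be.
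\item Running times count bit operations. We assume $\delta\ge1$ and
$n,s\le L$.
\end{itemize}

\section{Inner products and the Gaussian functional}

\begin{definition}[Apolar inner product]
For $F,G\in\Q[x]$, let
\[
\ip FG=\sum_\alpha\alpha!\,F_\alpha G_\alpha=\bigl(F(\partial_x)G\bigr)(0).
\]
\end{definition}

This form is positive definite. If two polynomials each depend on few linear
forms, their inner product is an inner product in few variables.

\begin{lemma}[Reducing the number of variables]\label{lem:gram}
Let $A,B\in\Q^{m\times n}$ and $F,G\in\Q[u_1,\ldots,u_m]$. Then
\[
\ip{F(Ax)}{G(Bx)}=\ip{F(AB^{\mathsf T}u)}{G(u)}.
\]
\end{lemma}
\begin{proof}
On functions of $u=Bx$, the chain rule gives
$\partial_x=B^{\mathsf T}\partial_u$. Hence $F(A\partial_x)$ applied to $G(Bx)$
equals $\bigl(F(AB^{\mathsf T}\partial_u)G\bigr)(Bx)$. Set $x=0$.
\end{proof}

\begin{definition}[Gaussian functional]
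Let the variables $z_1,\ldots,z_N$ be partitioned into pairs
$\{z_i,z_{i^*}\}$. For a single pair $\{u,v\}$, put $\E[u^av^b]=a!$ if $a=b$
and $\E[u^av^b]=0$ otherwise. Define $\E$ on a monomial in $z$ as the product
of these values over all pairs, and extend linearly to $\Q[z]$.
\end{definition}

This is the expectation when the pairs are independent standard complex
Gaussians and their conjugates, but we use only the formal definition. If $u_i$
is paired with $v_i$, then $\E[F(u)G(v)]=\ip FG$.

\begin{observation}[Integration by parts]\label{obs:parts}
For every $g\in\Q[z]$ and every $i$, we have
$\E[\partial_{z_i}g]=\E[z_{i^*}g]$.
\end{observation}
\begin{proof}
It suffices to consider one pair, with $z_i=u$ and $g=u^av^b$. Both sides equal
$a!$ if $a=b+1$, and both vanish otherwise.
\end{proof}

\subsection{Replacing many powers by one}

A new pair of variables can perform a substitution. We use this to turn a
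product of powers of several polynomials into a monomial times a power of one
polynomial.

\begin{lemma}[Substitution]\label{lem:substitution}
Let $z$ be a set of paired variables, and let
$\{y_1,w_1\},\ldots,\{y_r,w_r\}$ be further pairs. For $i\in[r]$ let
$P_i\in\Q[z,y_1,\ldots,y_{i-1}]$ have degree at most $\delta$, and define
$g_i=P_i(z,g_1,\ldots,g_{i-1})\in\Q[z]$. Put $\Phi=\sum_iw_iP_i$. For every
$e\in\N^r$ and every $K\ge(\delta+1)^r|e|$,
\[
\E\bigl[g_1^{e_1}\cdots g_r^{e_r}\bigr]
=\sum_{k=0}^K\frac{\E[y^e\Phi^k]}{k!}.
\]
\end{lemma}
\begin{proof}
By the multinomial theorem, the right side is the sum of
\begin{equation}\label{eq:multi}
\E\Bigl[y^e\prod_{i=1}^r\frac{(w_iP_i)^{k_i}}{k_i!}\Bigr]
\end{equation}
over all $(k_1,\ldots,k_r)$ with sum at most $K$. If \eqref{eq:multi} is
nonzero, some monomial inside has $y_i$-degree $k_i$, and so
$k_i\le e_i+\delta\sum_{j>i}k_j$. This gives
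$\sum_{j\ge i}k_j\le e_i+(\delta+1)\sum_{j>i}k_j$, and by induction
$\sum_jk_j\le(\delta+1)^r|e|$. We may therefore sum over all of $\N^r$.

Apply $\E$ first to the pair $\{y_r,w_r\}$, which occurs in none of the factors
with $i<r$. If $H$ is a polynomial free of $w_r$, this partial expectation sends
$H\cdot(w_rP_r)^{k_r}/k_r!$ to $P_r^{k_r}$ times the coefficient of $y_r^{k_r}$
in $H$. Summing over $k_r$ substitutes $P_r$ for $y_r$ in $H$. Begin with
$H=y^e$ and repeat for the pairs $r-1,\ldots,1$. What remains inside the
expectation is $\prod_ig_i^{e_i}$.
\end{proof}

\section{Moments under a deformed weight}

Fix paired variables $z_1,\ldots,z_N$, an integer $q\ge3$, and $\Phi\in\Q[z]$
of degree at most $q-1$. Let $\Psi=z_1^q+\cdots+z_N^q$. For $g\in\Q[z]$ define
\[
I(g)=\E\bigl[g\exp(t\Phi+\varepsilon\Psi)\bigr]
=\sum_{k,l\ge0}\frac{\E[g\,\Phi^k\Psi^l]}{k!\,l!}\,t^k\varepsilon^l
\in\Q[[t,\varepsilon]].
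\]
The map $I$ is linear, and
\begin{equation}\label{eq:ode}
\partial_tI(g)=I(\Phi g).
\end{equation}

\begin{lemma}[The recurrence]\label{lem:recurrence}
For every $\gamma\in\N^N$ and $i\in[N]$,
\[
q\varepsilon\,I(z^\gamma z_i^q)
=I(z^\gamma z_iz_{i^*})-(\gamma_i+1)\,I(z^\gamma)
-t\,I(z^\gamma z_i\,\partial_{z_i}\Phi).
\]
\end{lemma}
\begin{proof}
Let $g=z_iz^\gamma\exp(t\Phi+\varepsilon\Psi)\in\Q[z][[t,\varepsilon]]$. Then
\[
\partial_{z_i}g
=\bigl(\gamma_i+1+tz_i\,\partial_{z_i}\Phi+q\varepsilon z_i^q\bigr)
z^\gamma\exp(t\Phi+\varepsilon\Psi).
\]
Apply Observation~\ref{obs:parts} to each coefficient of $g$.
\end{proof}

Put $D=N(q-1)$. The \emph{table at} $\alpha\in\N^N$ is the list
\[
V_\alpha=\bigl(I(z^{\alpha+\beta})\bigr)_{\beta\in\N^N,\ |\beta|\le D}.
\]
A series is \emph{known to precision $(k,P)$} if it is known modulo the ideal
$(t^{k+1},\varepsilon^P)$. We shall only use vectors $\beta$ with
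$|\beta|\le D+q$, and their number is
\[
\binom{(N+1)q}{N}\le(6q)^N.
\]

\begin{lemma}[Extending a table]\label{lem:extend}
Let $1\le h\le q$. From $V_\alpha$ to precision $(k,P+h)$ one can compute
$I(z^{\alpha+\beta})$ to precision $(k,P)$ for all $|\beta|\le D+h$, using
$q^{O(N)}(k+1)(P+h)$ arithmetic operations.
\end{lemma}
\begin{proof}
If $|\beta|>D$, then $\beta_i\ge q$ for some $i$. Apply
Lemma~\ref{lem:recurrence} with $\gamma=\alpha+\beta-q\mathbf 1_i$. The
polynomials $z_iz_{i^*}$, $1$ and $z_i\partial_{z_i}\Phi$ have degree less than
$q$. Thus $q\varepsilon I(z^{\alpha+\beta})$ is an explicit combination of
$q^{O(N)}$ series $I(z^{\alpha+\beta'})$ with $\beta'\in\N^N$ and
$|\beta'|<|\beta|$. The coefficients of this combination are polynomials in $t$
of degree at most one. Division by $q\varepsilon$ loses one order of precision
in $\varepsilon$ and none in $t$. Process the degrees
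$|\beta|=D+1,\ldots,D+h$ in increasing order.
\end{proof}

\begin{theorem}[Computing moments]\label{thm:moments}
Write $\Phi=\Phi_0/\rho$, where $\Phi_0\in\Z[z]$ and $\rho$ is a positive
integer. Suppose that $\rho$ and the sum of the absolute values of the
coefficients of $\Phi_0$ are at most $2^b$. Given $\alpha\in\N^N$ and $K\in\N$,
the numbers $\E[z^\alpha\Phi^k]$ for $0\le k\le K$ can be computed exactly in
deterministic time $q^{O(N)}\poly(|\alpha|,K,b)$.
\end{theorem}
\begin{proof}
Let $P_0=1+qK+|\alpha|$. The algorithm has three stages.

\emph{The table $V_0$ at $t=0$.} The weight $\exp(\varepsilon\Psi)$ factors
over the pairs. Hence $I(z^\beta)|_{t=0}$ is the product, over the pairs
$\{z_i,z_{i^*}\}$, of the series
\[
\sum_{a,a'\ge0}\frac{\varepsilon^{a+a'}}{a!\,a'!}\,
\E\bigl[z_i^{\beta_i+qa}z_{i^*}^{\beta_{i^*}+qa'}\bigr].
\]
Each expectation here is a factorial or zero. Multiplying these series gives
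$V_0$ to precision $(0,P_0)$.

\emph{Raising the order in $t$.} Suppose $V_0$ is known to precision $(k,P+q)$.
Lemma~\ref{lem:extend} with $h=q$ gives $I(\Phi z^\beta)$ to precision $(k,P)$
for every $|\beta|\le D$. By \eqref{eq:ode}, its coefficient of $t^k$ is $k+1$
times the coefficient of $t^{k+1}$ in $I(z^\beta)$. So we know $V_0$ to
precision $(k+1,P)$. After $K$ repetitions we know $V_0$ to precision
$(K,1+|\alpha|)$.

\emph{Moving to $\alpha$.} Lemma~\ref{lem:extend} with $h=1$ takes
$V_{\alpha'}$ at precision $(K,P+1)$ to $V_{\alpha'+\mathbf 1_i}$ at precision
$(K,P)$. After $|\alpha|$ such steps we know $V_\alpha$ to precision $(K,1)$.
Its entry at $\beta=0$ is then $\sum_{k\le K}\E[z^\alpha\Phi^k]\,t^k/k!$, which
gives the required numbers.

The three stages use $q^{O(N)}\poly(|\alpha|,K)$ arithmetic operations. To bound
the bit lengths, note that every coefficient of a table or an extended table is
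exactly
\[
\frac{\E[z^\gamma\Phi_0^k\Psi^l]}{\rho^k\,k!\,l!}
\qquad\text{for some }|\gamma|\le|\alpha|+D+q,\quad k\le K,\quad l<P_0 .
\]
The numerator is an integer of absolute value at most
$2^{bk}N^l(|\gamma|+qk+ql)!$. In lowest terms these numbers therefore have
$\poly(N,q,|\alpha|,K,b)$ bits. The partial products in the first stage have the
same form, for a subset of the pairs. Every other intermediate value arises in
forming a single sum or linear combination of the kind described above, so it
has $q^{O(N)}\poly(|\alpha|,K,b)$ bits.
\end{proof}

\begin{remark}
The algorithm divides only by positive integers and by $\varepsilon$. This is
why it needs no smoothness or genericity assumption on $\Phi$.
\end{remark}

\section{Identity tests for summands in few variables}

We prove Theorem~\ref{thm:few} in a more general form, in which later factors
may be built from earlier ones.

\begin{definition}[Chains]
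An \emph{$(m,r,\delta)$-chain} consists of a matrix $A\in\Q^{m\times n}$ and
polynomials $P_i\in\Q[u_1,\ldots,u_m,y_1,\ldots,y_{i-1}]$ of degree at most
$\delta$, for $i\in[r]$. Its \emph{gates} are
$g_i=P_i(Ax,g_1,\ldots,g_{i-1})$. A \emph{chain monomial} of weight at most $d$
is a product $g_1^{e_1}\cdots g_r^{e_r}$ with $|e|\le d$.
\end{definition}

\begin{theorem}\label{thm:inner}
The inner product of two chain monomials of weight at most $d$, each given by
its own $(m,r,\delta)$-chain, can be computed in deterministic time
$(\delta+2)^{O(m+r)}\poly(L,d)$.
\end{theorem}
\begin{proof}
Write the two polynomials as $F(Ax)$ and $G(Bx)$. Pair $u_i$ with $v_i$ for
$i\in[m]$. By Lemma~\ref{lem:gram}, the inner product equals
\[
\E\bigl[F(AB^{\mathsf T}u)\,G(v)\bigr].
\]
Substitute $AB^{\mathsf T}u$ into the polynomials defining the first chain and
$v$ into those defining the second, and list the first chain before the second.
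We obtain $2r$ polynomials of degree at most $\delta$, each with at most
$(\delta+1)^{m+r}$ monomials. The expression inside $\E$ is a product of powers
of their gates, with exponents summing to at most $2d$.

Lemma~\ref{lem:substitution} rewrites the expectation as
$\sum_{k\le K}\E[y^e\Phi^k]/k!$. Here there are $N=2m+4r$ variables,
$\deg\Phi\le\delta+1$, $|e|\le2d$ and $K=2d(\delta+1)^{2r}$. The polynomial
$\Phi$ can be written down in time $(\delta+2)^{O(m+r)}\poly(L)$, which also
bounds its parameter $b$. Apply Theorem~\ref{thm:moments} with $q=\delta+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Each $T_j=\prod_iQ_{ji}^{e_{ji}}$ is a chain monomial. Using
Theorem~\ref{thm:inner} $s^2$ times, compute
\[
\ip ff=\sum_{j,j'}c_jc_{j'}\ip{T_j}{T_{j'}}.
\]
This number is zero if and only if $f=0$.
\end{proof}

\begin{remark}
The same proof tests any linear combination of chain monomials. The kernel of
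the matrix $(\ip{T_j}{T_{j'}})_{j,j'}$ is the space of all linear relations
among the $T_j$, so this space is found within the same time.
\end{remark}

\section{Extension to bounded interaction degree}

We return to \eqref{eq:powers}, where each $Q_j$ may now involve all $n$
variables.

\subsection{A monomial of small support}

We include a proof of Forbes's bound~\cite{For15} in the form we need.

\begin{lemma}[Support bound]\label{lem:support}
Let $f\ne0$ be as in \eqref{eq:powers}, and let $k=\lfloor\log_2s\rfloor+1$.
Then some monomial of $f$ involves fewer than $44\delta k$ variables.
\end{lemma}
\begin{proof}
Let $S$ be the support of a monomial of $f$ with as few variables as possible.
Suppose that $\nu=|S|\ge44\delta k$. Replace $f$ by $f|_S$, which is again of
the form \eqref{eq:powers}. Every monomial of $f$ now contains all $\nu$
variables. Put $\ell=\delta\nu$ and
\[
U=\operatorname{span}\bigl\{x^\beta\,\partial_If:\
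I\subseteq S,\ |I|=k,\ \beta\in\N^S,\ |\beta|\le\ell\bigr\},
\qquad \partial_I=\prod_{i\in I}\partial_{x_i}.
\]
Each $\partial_I(Q_j^{e_j})$ is $Q_j^{\max(e_j-k,0)}$ times a polynomial of
degree at most $(\delta-1)k$. Therefore
\[
\dim U\le s\binom{\nu+\ell+(\delta-1)k}{\nu}
\le s\Bigl(1+\frac\nu\ell\Bigr)^{(\delta-1)k}\binom{\nu+\ell}{\nu}
\le s\,\mathrm e^k\binom{\nu+\ell}{\nu}.
\]

Let $x^a$ be the lexicographically leading monomial of $f$. The leading monomial
of $x^\beta\partial_If$ is $x^{a-\mathbf 1_I+\beta}$. If we take only those
$\beta$ supported outside $I$, these monomials are distinct, since $I$ is the
set of coordinates where the exponent is smaller than in $a$. Write
$(\nu)_k=\nu(\nu-1)\cdots(\nu-k+1)$, which is at least $(\nu/2)^k$. Then
\[
\dim U\ge\binom\nu k\binom{\nu-k+\ell}{\nu-k}
\ge\frac{(\nu)_k}{k!}\cdot\frac{(\nu)_k}{(\nu+\ell)^k}\binom{\nu+\ell}{\nu}
\ge\Bigl(\frac{\nu}{8\delta k}\Bigr)^k\binom{\nu+\ell}{\nu}.
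\]
The two bounds give $s\ge\bigl(\nu/(8\mathrm e\delta k)\bigr)^k\ge2^k>s$, a
contradiction.
\end{proof}

For an integer $\mu$, define the truncated form
\[
\ip FG_\mu=\sum_{|\supp\alpha|\le\mu}\alpha!\,F_\alpha G_\alpha .
\]
By Lemma~\ref{lem:support}, for $\mu=44\delta(\lfloor\log_2s\rfloor+1)$ we have
\begin{equation}\label{eq:truncated}
f=0\iff\ip ff_\mu=0.
\end{equation}

\subsection{Expansion over connected sets}

Let $Q$ and $R$ have degree at most $\delta$, interaction degree at most
$\Delta$, and no constant term. Let $\Gamma$ be the union of their interaction
graphs. It has maximum degree at most $2\Delta$.

We work over the ring $\mathcal R=\Q[\sigma,\tau]/(\sigma^{d+1},\tau^{d+1})$,
over which $A=\exp(\sigma Q)$ and $B=\exp(\tau R)$ are polynomials in $x$. For
$S\subseteq[n]$ define
\[
Z_S=\sum_{\supp\alpha\subseteq S}\alpha!\,A_\alpha B_\alpha
\prod_{i\in\supp\alpha}\lambda_i
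\ \in\ \mathcal R[\lambda_1,\ldots,\lambda_n].
\]
This polynomial is multilinear and has constant term $1$. Its logarithm is
therefore a well-defined formal power series in the $\lambda_i$. Put
\[
C_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\log Z_{S'} .
\]
Then $C_\emptyset=0$, and M\"obius inversion gives
$\log Z_{[n]}=\sum_{S\subseteq[n]}C_S$.

\begin{lemma}[Only connected sets contribute]\label{lem:connected}
The series $C_S$ is divisible by $\prod_{i\in S}\lambda_i$. It is zero if the
subgraph of $\Gamma$ induced on $S$ is disconnected.
\end{lemma}
\begin{proof}
For $S'\subseteq S$, the series $\log Z_{S'}$ is obtained from $\log Z_S$ by
setting $\lambda_i=0$ for $i\notin S'$. The alternating sum thus keeps exactly
those monomials of $\log Z_S$ that involve every $\lambda_i$ with $i\in S$.

Now suppose $S$ is the disjoint union of nonempty sets $S_1,S_2$ with no edge
between them. For $S'\subseteq S$ put $S'_h=S'\cap S_h$. Since $Q$ has no
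constant term and no monomial meeting both parts,
$Q|_{S'}=Q|_{S_1'}+Q|_{S_2'}$. Hence $A|_{S'}=A|_{S_1'}A|_{S_2'}$, and likewise
for $B$. The weights $\alpha!$ and $\prod_{i\in\supp\alpha}\lambda_i$ also
factor over the two parts, so
\[
\log Z_{S'}=\log Z_{S_1'}+\log Z_{S_2'}.
\]
The first term does not depend on $S_2'$, and the second does not depend on
$S_1'$. The alternating sum of each is therefore zero.
\end{proof}

\begin{lemma}[Computing the truncated form]\label{lem:truncated}
For $\mu\ge1$, the numbers $\ip{Q^a}{R^b}_\mu$ for $0\le a,b\le d$ can be
computed in deterministic time $(\delta+\Delta+1)^{O(\mu)}\poly(L,d)$.
\end{lemma}
\begin{proof}
Let a bar denote the substitution of one variable $\lambda$ for all the
$\lambda_i$. The coefficient of $\sigma^a\tau^b\lambda^h$ in $\bar Z_{[n]}$ is
\[
\frac1{a!\,b!}\sum_{|\supp\alpha|=h}\alpha!\,(Q^a)_\alpha(R^b)_\alpha .
\]
So it suffices to compute $\bar Z_{[n]}$ modulo $\lambda^{\mu+1}$. By
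Lemma~\ref{lem:connected},
\begin{equation}\label{eq:cluster}
\bar Z_{[n]}\equiv
\exp\Bigl(\sum_{\substack{S\text{ connected in }\Gamma\\1\le|S|\le\mu}}
\bar C_S\Bigr)\pmod{\lambda^{\mu+1}}.
\end{equation}
By traversing a spanning tree, each such $S$ is the vertex set of a walk of
length $2\mu$ that is allowed to pause. There are at most
$n(2\Delta+1)^{2\mu}$ such walks, so we can list the sets and remove
duplicates.

Fix one of these sets $S$. For $S'\subseteq S$, the value of $Z_S$ at the point
$\mathbf 1_{S'}$ is
\[
\sum_{a,b\le d}\frac{\sigma^a\tau^b}{a!\,b!}\ip{(Q|_{S'})^a}{(R|_{S'})^b}.
\]
Theorem~\ref{thm:inner}, with $m\le\mu$ and $r=1$, computes this in time
$(\delta+2)^{O(\mu)}\poly(L,d)$. These $2^{|S|}$ values determine the
multilinear polynomial $Z_S$, and hence every $Z_{S'}$. Taking truncated
logarithms gives $\bar C_S$ modulo $\lambda^{\mu+1}$, and we then evaluate
\eqref{eq:cluster}.

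All coefficients of all the $Z_{S'}$ share the denominator
$(d!)^2\rho^{2d}$, where $\rho$ is a common denominator for $Q$ and $R$. The
truncated logarithm and exponential are polynomials of degree $\mu$. Thus the
bit lengths also stay within the stated bound.
\end{proof}

\subsection{Completing the test}

\begin{proof}[Proof of Theorem~\ref{thm:interaction}]
Write $Q_j=Q_j(0)+Q_j^\circ$. The binomial theorem expresses $f$ as an explicit
linear combination of the powers $(Q_j^\circ)^a$ with $j\le s$ and $a\le d$.
Take $\mu=44\delta(\lfloor\log_2s\rfloor+1)$ and apply
Lemma~\ref{lem:truncated} to every pair $(Q_j^\circ,Q_{j'}^\circ)$. By
bilinearity we obtain $\ip ff_\mu$, and \eqref{eq:truncated} decides whether
$f=0$. The running time is
\[
(\delta+\Delta+1)^{O(\mu)}\poly(L,d)
=(2s)^{O(\delta\log(\delta+\Delta+1))}\poly(L,d).\qedhere
\]
\end{proof}

\section{Exponents in binary}\label{sec:binary}

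Summands whose exponents are far apart cannot cancel each other. Summands whose
exponents are close have a large common factor, which can be divided out.

\begin{lemma}[Splitting an identity]\label{lem:gap}
Let $p_1,\ldots,p_M\in\Q[x]$ be nonconstant and pairwise coprime, and put
$H=\sum_i\deg p_i$. For $j\in[s]$ let $T_j=\prod_ip_i^{a_{ji}}$ with
$a_j\in\N^M$. Form a graph on $[s]$ by joining $j$ and $j'$ when
$\|a_j-a_{j'}\|_\infty\le s^2H$. If $\sum_jc_jT_j=0$ with $c_j\in\Q$, then
$\sum_{j\in J}c_jT_j=0$ for every connected component $J$ of this graph.
\end{lemma}
\begin{proof}
Restrict to the generic line $x=\xi+t\eta$, over the field $\K=\Q(\xi,\eta)$,
and denote restrictions by a tilde. The substitution $\xi\mapsto\xi+t\eta$ is
an automorphism of $\Q[\xi,\eta,t]$. By Gauss's lemma, the polynomials
$\tilde p_i\in\K[t]$ are therefore pairwise coprime. Also
$\deg_t\tilde p_i=\deg p_i$. Put $\Pi=\prod_i\tilde p_i$.

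Let $X\subseteq[s]$ index a minimal $\K$-linearly dependent set of the
$\tilde T_j$, and let $k=|X|\ge2$. For $j\in X$ let $W_j$ be the Wronskian, with
respect to $t$, of the $k-1$ polynomials indexed by $X\setminus\{j\}$. These
$k$ families are bases of the same space. As the characteristic is zero, the
$W_j$ are nonzero scalar multiples of each other.

For all $j'$ and $h$, the expression $\Pi^h\,\tilde T_{j'}^{(h)}/\tilde T_{j'}$
is a polynomial of degree at most $hH$. Dividing each column of the Wronskian
matrix by its first entry, we obtain
\[
W_j=A_j\,\Pi^{-\kappa}\prod_{j'\in X\setminus\{j\}}\tilde T_{j'},
\qquad \kappa=\binom{k-1}2,
\]
where $A_j\in\K[t]$ is nonzero and has degree at most $\kappa H$. It follows
that $\tilde T_j/\tilde T_{j'}$ is a scalar multiple of $A_j/A_{j'}$ for
$j,j'\in X$. If $a_{ji}>a_{j'i}$, coprimality shows that
$\tilde p_i^{\,a_{ji}-a_{j'i}}$ divides $A_j$. Hence
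$\|a_j-a_{j'}\|_\infty\le\kappa H\le s^2H$, and $X$ lies within one component.

Every linear relation is a combination of relations of minimal support.
Therefore $\sum_{j\in J}c_j\tilde T_j=0$ for each component $J$. Setting $t=0$
gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Since $\delta$ is fixed, we can expand each $Q_{ji}$ in the variables $x$ in
polynomial time. We can also compute greatest common divisors of polynomials of
degree at most $\delta$ by linear algebra. Indeed, up to a scalar,
$p/\gcd(p,p')$ is the nonzero polynomial $a$ of least degree for which $ap'$ is
a multiple of $p$.

Start with the list of all nonconstant $Q_{ji}$. While two entries $p,p'$ have a
nonconstant primitive greatest common divisor $g$, replace them by $g$, $p/g$
and $p'/g$, and discard constants. The sum of the degrees drops each time, so
there are at most $\delta rs$ steps. Every entry is a primitive divisor of an
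input polynomial, and so has polynomial bit length. We end with pairwise coprime
primitive polynomials $p_1,\ldots,p_M$ of total degree $H\le\delta rs$.

By Gauss's lemma, each product in \eqref{eq:products} equals
$\pm\prod_ip_i^{a_{ji}}$. The signs and the binary exponents $a_{ji}$ are
computable in polynomial time. Each vector $a_j$ has at most $\delta r$ nonzero
entries. If $a_{ji}>0$, then $p_i$ divides one of the factors of the $j$-th
summand. It therefore has degree at most $\delta$ and is a polynomial in the
$m$ linear forms of that summand. We find such an expression by linear algebra.

By Lemma~\ref{lem:gap}, it suffices to test the sum over each component $J$.
Divide this sum by $\prod_ip_i^{\min_{j\in J}a_{ji}}$. All remaining exponents
are at most $s^3H$, and no summand acquires a new factor. The quotient is an
instance of Theorem~\ref{thm:few} with $m$ linear forms and at most $\delta r$
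factors per summand, and with $d\le\delta rs^3H$. For fixed $\delta$ it is
decided in time $2^{O(m+r)}\poly(L)$.
\end{proof}

\end{document}
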